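\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\an}{\mathrm{an}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}

\title{The exact mutual information rate of a dynamical network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mutual information rate (MIR) tells how much information the records of two nodes share per unit of time. We determine it for smooth networks of maps on an arbitrary directed graph. If the invariant measure obeys Pesin's formula, the MIR is at most the sum of the positive Lyapunov exponents of the subnetwork that drives both nodes, at every resolution. For almost every pairwise perturbation of the couplings, this bound is the exact value in the limit of fine resolution. For all other invariant measures we give an exact entropy formula and sharp upper and lower bounds. We also give conditions under which the rate is obtained from words of length logarithmic in the resolution. The main tool is a reconstruction theorem for networks: $2n+1$ successive values of one variable determine the current state of its $n$ ancestors. As an application, we solve the two coupled maps studied by Baptista et al. Their MIR is $\lambda_1+\lambda_2$, which exceeds the proposed upper bound $\lambda_1-\lambda_2$.
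\end{abstract}

\maketitle

\section{Introduction}

Entropy measures what is learned from an observation, and mutual information measures how much of it a second observation has in common with the first \cite{shannon}. Let two signals be coarse-grained with boxes of side $\epsilon$, giving stationary symbolic sequences $X$ and $Y$. Write $H_X(m)$, $H_Y(m)$ and $H_{XY}(m)$ for the entropies of their words of length $m$. The mutual information of these words and the mutual information rate are
\begin{equation}
I_S(m)=H_X(m)+H_Y(m)-H_{XY}(m),\qquad
MIR_\epsilon=\lim_{m\to\infty}\frac{I_S(m)}{m}.
\label{def}
\end{equation}
We write $MIR$ for the limit of $MIR_\epsilon$ as $\epsilon\to0$.

For a single system the corresponding rate is the Kolmogorov-Sinai entropy $H_{KS}$. Ruelle's inequality bounds it by the sum of the positive Lyapunov exponents \cite{ruelle}. Pesin's formula states that the two are equal, and it holds for SRB measures \cite{pesin,ls}. Baptista et al.\ \cite{baptista} sought a counterpart for the MIR. From a heuristic picture of spreading points they proposed
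\begin{equation}
MIR=\frac{I_S(1)}{T},\qquad
\lambda_1(2-\tilde D_0)\le MIR\le\lambda_1-\lambda_2 .
\label{old}
\end{equation}
Here $T\approx\lambda_1^{-1}\log(1/\epsilon)$, $\lambda_1\ge\lambda_2$ are the positive exponents seen in the plane of the two signals, and $\tilde D_0$ is the capacity dimension in that plane. These expressions have since been used for Hamiltonian systems \cite{hamiltonian} and for network inference \cite{inference}. Recent work recovers $H_{KS}$ from the mutual information between two times \cite{sasa}, which is a different quantity. We know of no proved formula for the rate in Eq.~(\ref{def}) between nodes of a general nonlinear network.

In this work we prove such a formula, with analogues of both Ruelle's inequality and Pesin's equality. We also show that the first relation and the upper bound in Eq.~(\ref{old}) fail for the rate defined by Eq.~(\ref{def}), and we supply their replacements.

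The main difficulty is to know how much of a network one record reveals. Takens' theorem \cite{takens}, its version for non-invertible maps \cite{takens2} and its prevalence version \cite{syc} suggest that a record reveals everything, and so that $MIR=H_{KS}$. However, they perturb the observable in all variables, which destroys the network structure. Stark \cite{stark} treated one system forcing another. The closest result is due to Joly \cite{joly}, who proved generic observation properties for networks of differential equations in which a cell is watched in continuous time. Berry and Sauer \cite{berry} showed that bottlenecks can obstruct the reconstruction of upstream trajectories even for generic weights. The idea that two records have their common driver in common underlies Refs.~\cite{sauer,sugihara}. Our reconstruction theorem covers every graph with self-loops, allows non-invertible maps, and uses finitely many samples of one state variable.

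\section{Main results}

Let $V$ be a set of $K$ scalar variables with values in $\TT=\mathbb R/\mathbb Z$. A node of higher dimension is a group of variables. A bounded attractor in $\mathbb R^K$ fits this setting after rescaling and cutting off the equations. A directed graph on $V$ has an edge $u\to v$ when $u$ may enter the equation for $v$, and it contains every loop $v\to v$. The dynamics is $x(t+1)=F(x(t))$, with
\begin{equation}
F_v(x)=f_v(x)+\sum_{u\to v}g_{vu}(x_v,x_u)\pmod 1 .
\label{net}
\end{equation}
Each $f_v$ is an arbitrary $C^1$ map to $\TT$ that depends only on the $x_u$ with $u\to v$. Each $g_{vu}$ is a real trigonometric polynomial of degree at most $d=(2K+1)^2$ in each argument. The coefficients form a vector $g$ in a finite-dimensional space $G$. ``Almost every $g$'' means outside a Lebesgue null set that depends only on $f$ and the graph. In particular $g$ may be arbitrarily small.

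The ancestors of $v$, denoted $\an(v)$, are the variables from which a path leads to $v$, including $v$ itself. A set $U$ is \emph{closed} if it contains the ancestors of all its members. Then $x_U$ evolves autonomously under a map $F_U$. Given an invariant probability measure $\mu$ with marginal $\mu_U$, let $h(U)$ be the Kolmogorov-Sinai entropy of $F_U$. Let $\Lambda(U)$ be the sum of its positive Lyapunov exponents, averaged over $\mu$ if $\mu$ is not ergodic. Both vanish for the empty set. The quantity
\[
\Delta=\Lambda(V)-H_{KS}\ge0
\]
is zero exactly when the network obeys Pesin's formula.

Each of two observers watches one variable, or a group of variables. Let $A$ and $B$ be the sets of ancestors of the two groups. The readings $X(t)$ and $Y(t)$ are the boxes of side $\epsilon$ that contain the observed values, with $1/\epsilon$ an integer. Before the box is recorded, each observer may add an error of size at most $\epsilon$. The errors are independent and identically distributed in time, and independent of the orbit and of the other observer's errors.

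Our first result, derived in Sec.~\ref{sec:mir}, gives the rate itself. It needs no mixing and no ergodicity.

\begin{theorem}\label{t1}
(a) For every $g$, every invariant $\mu$ and every $\epsilon$,
\[
MIR_\epsilon\le h(A)+h(B)-h(A\cup B).
\]
(b) For almost every $g$ and every invariant $\mu$, the limit $MIR$ exists and
\begin{equation}
MIR=h(A)+h(B)-h(A\cup B).
\label{exact}
\end{equation}
(c) If, in (b), $F_A$ and $F_B$ are expansive on the supports of $\mu_A$ and $\mu_B$, then $MIR_\epsilon=MIR$ for all sufficiently small $\epsilon$.
\end{theorem}

Expansive means that, for some $\rho>0$, two orbits that stay within distance $\rho$ for all $t\in\mathbb Z$ coincide. Expanding maps and uniformly hyperbolic attractors have this property.

The second result, derived in Sec.~\ref{sec:bounds}, removes the probabilities. The set $A\cap B$ of common ancestors is closed, so it has its own Lyapunov spectrum.

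\begin{theorem}\label{t2}
For every $g$, every invariant $\mu$ and every $\epsilon$,
\begin{equation}
MIR_\epsilon\le\Lambda(A\cap B)+\Delta .
\label{upper}
\end{equation}
For almost every $g$ and every invariant $\mu$,
\begin{equation}
MIR\ge\Lambda(A\cap B)-\Delta .
\label{lower}
\end{equation}
Hence, for almost every $g$ and every $\mu$ that obeys Pesin's formula,
\begin{equation}
\boxed{\,MIR=\Lambda(A\cap B).\,}
\label{main}
\end{equation}
Each of the two bounds is attained in examples with $\Delta>0$.
\end{theorem}

If the graph is strongly connected, Eq.~(\ref{exact}) reads $MIR=H_{KS}$ for every pair of nodes. If the nodes have no common ancestor and $\Delta=0$, the rate is zero.

The third result, derived in Sec.~\ref{sec:words}, replaces the relation $MIR=I_S(1)/T$. Here the readings have no added errors, and entropies are averaged over a uniformly random shift of the grid, common to both observers.

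\begin{theorem}\label{t3}
Let $f$ be $C^2$. For almost every $g$ the following holds for every ergodic $\mu$ with $\Delta=0$, largest exponent $\lambda_1>0$, and $\det DF\ne0$ $\mu$-almost everywhere. Put $T=\lceil\lambda_1^{-1}\log(1/\epsilon)\rceil$, and let $I_0$ be the mutual information between the boxes containing $x_A(0)$ and $x_B(0)$. As $\epsilon\to0$, uniformly in $m\ge d$,
\begin{equation}
I_S(m)=I_0+m\,MIR+o(m+T).
\label{affine}
\end{equation}
In particular,
\begin{equation}
MIR=\lim_{\epsilon\to0}\frac{I_S(2T)-I_S(T)}{T}.
\label{slope}
\end{equation}
\end{theorem}

The equalities above rest on the following statement, proved in Sec.~\ref{sec:rec}.

\begin{theorem}\label{t4}
For almost every $g$ the following holds for every variable $s$, with $n=|\an(s)|$. If two orbits satisfy $x_s(t)=y_s(t)$ for $0\le t\le2n$, then they agree on all of $\an(s)$ at time $2n$.
\end{theorem}

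The number $2n+1$ is the one in Takens' theorem. The network structure costs no additional delays, however long the paths are, and no orbit is excluded.

\section{Methods}

\subsection{Reconstruction of the ancestors from one variable}\label{sec:rec}

We use two elementary facts.

\emph{Interpolation.} The values and gradients of $g_{vu}$ can be prescribed freely at any $d$ or fewer distinct points of $\TT^2$. Indeed, the function $2-\cos2\pi(w_1-z_1)-\cos2\pi(w_2-z_2)$ of $w$ vanishes only at $z$, and there to second order. Multiply these functions over all the points but one, and then multiply by a polynomial of degree one. This gives any value and gradient at the remaining point, and zero values and gradients at the others.

\emph{Counting.} Let $M(\theta)$ be an $r\times\dim G$ matrix and $c(\theta)$ a vector, both $C^1$ in $\theta\in\mathbb R^q$, with $r>q$. Then the $g$ that solve $M(\theta)g=c(\theta)$, for some $\theta$ at which $M$ has rank $r$, form a null set. Indeed, where a given $r\times r$ minor is non-zero, $r$ coordinates of $g$ are $C^1$ functions of $\theta$ and of the other coordinates. The solutions therefore lie in finitely many $C^1$ images of open sets of dimension $\dim G-r+q<\dim G$.

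Such parameter counts are standard in embedding theory \cite{syc}. The form we need resembles the Schanuel-type inequalities for generic functions \cite{koiran}. For a finite set $Z$ of states, let $Z_v$ be the set of their $v$-coordinates, and let $r_v(Z)$ be the rank of the linear map
\[
g\mapsto\Big(\sum_{u\to v}g_{vu}(z_v,z_u)\Big)_{z\in Z}.
\]

\begin{lemma}\label{l1}
For almost every $g$, every closed $U$ and every finite $Z\subset\TT^U$,
\[
\sum_{v\in U}r_v(Z)\le\sum_{v\in U}\big|(Z\cup F_U(Z))_v\big| .
\]
\end{lemma}

\begin{proof}
Suppose the inequality fails, and call its two sides $r>q$. For each $v$, lift the distinct elements of $(Z\cup F_U(Z))_v$ to $\mathbb R$, and collect all these numbers in $\theta\in\mathbb R^q$. For $z\in Z$ and $v\in U$, Eq.~(\ref{net}) says that $\sum_u g_{vu}(z_v,z_u)$ equals an entry of $\theta$, minus a lift of $f_v(z)$, plus an integer. These equations are affine in $g$ and $C^1$ in $\theta$. Different $v$ involve different coefficients, so $r$ of the equations are independent. Such a system is specified by $U$, $|Z|$, the assignment of entries of $\theta$ to coordinates, the selected equations and the integers. There are countably many choices, and by the counting fact each is solvable only for a null set of $g$.
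\end{proof}

The next lemma is the central step. From now on $g$ satisfies Lemma~\ref{l1}.

\begin{lemma}\label{l2}
Let $U$ be closed, with $n=|U|$. Let $x(t)$ and $y(t)$ be orbits of $F_U$, and let $Z(t)=\{x(t'),y(t'):0\le t'\le t\}$. Assume $|Z(L-1)|\le d$. Then all but at most $2n$ of the times $0\le t<L$ have the following property. Whenever $x_v(t)=y_v(t)$, all the states in $Z(t)$ with this $v$-coordinate agree on $\an(v)$.
\end{lemma}

\begin{proof}
Put $Z(-1)=\emptyset$. We compare three increments at time $t$:
\begin{itemize}
\item $a_v(t)=|Z_v(t)|-|Z_v(t-1)|\le2$, the number of new values of $v$;
\item $p_{vu}(t)$, the number of pairs $(z_v,z_u)$ that occur in $Z(t)$ but not in $Z(t-1)$;
\item $b_v(t)=r_v(Z(t))-r_v(Z(t-1))$.
\end{itemize}
By interpolation, $g_{vu}$ can vanish on the old pairs and be arbitrary on the new ones. Also, distinct new values give distinct new pairs. Hence, for every edge $u\to v$ and every $t<L$,
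\begin{equation}
b_v(t)\ge p_{vu}(t)\ge\max\{a_v(t),a_u(t)\}.
\label{incr}
\end{equation}
So the excess $e_v(t)=r_v(Z(t))-|Z_v(t)|$ is a non-negative integer that does not decrease with $t$. Since $Z(t)\cup F_U(Z(t))=Z(t+1)$, Lemma~\ref{l1} applied to the projection on any closed $W\subset U$ gives
\begin{equation}
\sum_{w\in W}e_w(t)\le\sum_{w\in W}a_w(t+1).
\label{excess}
\end{equation}
For $W=U$ the right side is at most $2n$. Thus there are at most $2n$ times at which some excess increases.

Let $t$ be any other time. Then $b_v(t)=a_v(t)$ for all $v$, and Eq.~(\ref{incr}) yields
\begin{equation}
p_{vu}(t)=a_v(t)\ge a_u(t)\quad\text{for every edge }u\to v .
\label{quiet}
\end{equation}
Suppose $x_v(t)=y_v(t)=c$, and let $u\to v$. We claim that all states of $Z(t)$ with $z_v=c$ have the same $u$-coordinate.

If $c$ is new at time $t$, only $x(t)$ and $y(t)$ carry it, and $a_v(t)=1$. The pairs $(c,x_u(t))$ and $(c,y_u(t))$ are both new, and $p_{vu}(t)=1$. So they coincide.

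If $c$ is not new, then $a_v(t)=0$. By Eq.~(\ref{quiet}), $a_w(t)=0$ for all $w\in\an(v)$. Equation~(\ref{excess}) for $W=\an(v)$ at time $t-1$ gives $e_v(t-1)=0$, and so $e_v(t)=0$. Summing Eq.~(\ref{incr}) over time, the number of pairs $(z_v,z_u)$ in $Z(t)$ is at most $r_v(Z(t))=|Z_v(t)|$. Each value of $z_v$ therefore occurs with only one value of $z_u$.

This proves the claim. In particular $x_u(t)=y_u(t)$, so we may repeat the argument with $u$ in place of $v$. Following the edges backwards reaches all of $\an(v)$.
\end{proof}

To prove Theorem~\ref{t4}, take $U=\an(s)$ and $L=2n+1$. There are at most $4n+2\le d$ states, so Lemma~\ref{l2} applies, and at least one time $t\le2n$ has the stated property. At that time $x_s(t)=y_s(t)$ forces $x_U(t)=y_U(t)$. The two orbits of $F_U$ then agree at all later times. \hfill$\square$

\subsection{Derivation of the mutual information rate}\label{sec:mir}

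Extend the orbit to a stationary process indexed by $t\in\mathbb Z$. For jointly stationary processes let $h(P)$ denote the entropy per step, and put $h(P|Q)=h(P,Q)-h(Q)$. We use the standard properties of this relative entropy \cite{down}. It is non-negative, subadditive in $P$, and decreases under further conditioning. For finite-valued $P$ it is the entropy per symbol of $P$ given the whole of $Q$. All the entropies below are finite because $F$ is $C^1$.

The information that the records miss is measured by
\[
\delta_X=h(x_A|X),\qquad\delta_Y=h(x_B|Y),\qquad\delta_{XY}=h(x_{A\cup B}|X,Y).
\]
These satisfy $0\le\delta_{XY}\le\delta_X+\delta_Y$. Given the orbit, all readings are independent, and each depends only on the variables observed. With $\nu_X=H(X(0)|x(0))$ and $\nu_Y=H(Y(0)|x(0))$, we thus have
\[
h(X|x_A)=\nu_X,\qquad h(Y|x_B)=\nu_Y,\qquad h(X,Y|x_{A\cup B})=\nu_X+\nu_Y .
\]
Expanding $h(X,x_A)$ in its two orders gives $h(X)=h(A)+\nu_X-\delta_X$, and likewise for $Y$ and $(X,Y)$. The terms $\nu_X$ and $\nu_Y$ cancel in Eq.~(\ref{def}), leaving
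\begin{equation}
MIR_\epsilon=h(A)+h(B)-h(A\cup B)-(\delta_X+\delta_Y-\delta_{XY}).
\label{ident}
\end{equation}
The bracket lies between $0$ and $\delta_X+\delta_Y$. This proves Theorem~\ref{t1}(a).

For (b) we show that $\delta_X\to0$; the argument for $\delta_Y$ is the same. Two orbits compatible with the same reading differ by at most $3\epsilon$ in the observed variables. By Theorem~\ref{t4} and compactness, there is a function $\omega(\epsilon)\to0$ with the following property. If two orbits are compatible with the same readings at times $-2K,\dots,0$, then their states $x_A(0)$ are within $\omega(\epsilon)$ of each other. Otherwise a convergent subsequence of pairs would contradict Theorem~\ref{t4}.

Fix $\eta>0$. Choose a finite partition of $\TT^A$, with boundaries of measure zero, whose itinerary $P$ satisfies $h(P)>h(A)-\eta$. Then
\[
\delta_X\le h(x_A|P)+h(P|X)\le\eta+H\big(P(0)\,|\,X(-2K),\dots,X(0)\big).
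\]
Guess $P(0)$ from any orbit compatible with these readings. The guess can fail only if $x_A(0)$ is within $\omega(\epsilon)$ of a boundary, and the probability of this tends to zero. By Fano's inequality the last term tends to zero. As $\eta$ is arbitrary, (b) follows. The convergence is uniform in the position of the grid and in the law of the errors.

For (c), take $\epsilon$ so small that $\omega(\epsilon)$ is below the expansivity constant. Two orbits in the support of $\mu_A$ with the same complete record then coincide. So $X$ determines $x_A$, and $\delta_X=0$. Likewise $\delta_Y=0$, and Eq.~(\ref{ident}) gives the claim. \hfill$\square$

\subsection{Derivation of the upper and lower bounds}\label{sec:bounds}

For a square matrix $M$ with singular values $s_i$, let $J(M)=\prod_i\max(1,s_i)$. This is the norm of the map induced on the exterior algebra, so it is continuous and submultiplicative. By Oseledets' theorem,
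\begin{equation}
\Lambda(U)=\lim_{j\to\infty}\frac1j\int\log J(DF_U^j)\,d\mu ,
\label{oseledets}
\end{equation}
and the limit is also the infimum over $j$.

A closed set $U$ is a union of strongly connected components $C$ of the graph. In a suitable order of these components, $DF_U$ is block triangular. Define $\Lambda_C$ by Eq.~(\ref{oseledets}) with the diagonal block of $C$ in place of $DF_U$. We recall why
\begin{equation}
\Lambda(U)=\sum_{C\subset U}\Lambda_C .
\label{additive}
\end{equation}
Compressing a block triangular matrix to the expanding singular directions of its diagonal blocks shows that its $J$ is at least the product of theirs. This gives ``$\ge$''. Conjugation by a constant diagonal matrix leaves $\Lambda(U)$ unchanged and makes the off-diagonal blocks as small as we wish. Using this for a fixed $j$ in the infimum, and then letting $j\to\infty$, gives ``$\le$''. It follows that
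\begin{equation}
\Lambda(A)+\Lambda(B)-\Lambda(A\cup B)=\Lambda(A\cap B).
\label{modular}
\end{equation}

Next let $U\subset W$ be closed. Then $F_W$ is a skew product over $F_U$, with $C^1$ fibre maps of the torus $\TT^{W\setminus U}$ whose derivatives are uniformly bounded. We use two published results on such skew products. The Abramov-Rokhlin formula states that the fibre entropy is $h(W)-h(U)$ \cite{crauel}. The Margulis-Ruelle inequality for random dynamical systems states that the fibre entropy is at most the mean sum of the positive fibre exponents \cite{bb}. By the argument for Eq.~(\ref{additive}), that sum is $\Lambda(W)-\Lambda(U)$. Hence the defect $\Delta(U)=\Lambda(U)-h(U)$ is monotone:
\begin{equation}
0\le\Delta(U)\le\Delta(W)\le\Delta .
\label{monotone}
\end{equation}

By Eq.~(\ref{modular}),
\[
h(A)+h(B)-h(A\cup B)=\Lambda(A\cap B)+\Delta(A\cup B)-\Delta(A)-\Delta(B).
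\]
By Eq.~(\ref{monotone}), the last three terms add up to a number between $-\Delta$ and $\Delta$. Theorem~\ref{t1} now gives Eqs.~(\ref{upper})--(\ref{main}).

The lower bound is an equality on every strongly connected graph, since there $MIR=H_{KS}=\Lambda(V)-\Delta$. For the upper bound, take two uncoupled doubling maps, with $\mu$ the uniform measure on the diagonal. Then $A\cap B$ is empty and $MIR=\log2=\Delta$. This completes the proof of Theorem~\ref{t2}. \hfill$\square$

\subsection{Words of finite length}\label{sec:words}

Let $Q(t)$ be the box of side $\epsilon$ that contains $x_A(t)$. We show that, uniformly in $m\ge d$,
\begin{equation}
H_X(m)=H(Q(0))+m\Lambda(A)+o(m+T).
\label{block}
\end{equation}
The same statement then holds for $Y$, and for $(X,Y)$, which is the record of a group with ancestors $A\cup B$. Combining the three with Eqs.~(\ref{modular}) and (\ref{main}) gives Theorem~\ref{t3}.

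\emph{Lower estimate.} Each increment $H_X(m+1)-H_X(m)$ is at least $h(X)=h(A)-\delta_X$. Here $h(A)=\Lambda(A)$ by Eq.~(\ref{monotone}), and $\delta_X\to0$. Lemma~\ref{l3} of the Supplementary Information shows that $H_X(d)\ge H(Q(0))-o(T)$. Together these give ``$\ge$'' in Eq.~(\ref{block}).

\emph{Upper estimate.} Subdivide each side of the grid into $\kappa$ parts, and let $Q'(t)$ be the small box that contains $x_A(t)$. We use Ruelle's covering estimate \cite{ruelle}. For fixed $j$ and small $\epsilon$, the image under $F_A^j$ of a small box containing $x$ meets at most $C_KJ(DF_A^j(x))$ small boxes, where $C_K$ depends only on $K$. Given $\eta>0$, Eq.~(\ref{oseledets}) therefore lets us fix $j$ such that, for small $\epsilon$,
\[
H(Q'(j)|Q'(0))\le j(\Lambda(A)+\eta).
\]

Let $\ell\ge1$ be a Lipschitz constant of $F$ in the maximum norm, and put $\gamma=\ell^j/\kappa$. The box $Q'(0)$ confines each coordinate $x_v(t)$, $0\le t<j$, to an arc of length $\gamma\epsilon$. For $\gamma<1/2$ this arc meets at most two intervals of the coarse grid. It meets two only if $x_v(t)$ is within $\gamma\epsilon$ of a grid point, which has probability $2\gamma$ under the random shift. Fixing $\kappa$ large, we get
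\[
H\big(Q(0),\dots,Q(j-1)\,|\,Q'(0)\big)\le2Kj\gamma\log2\le\eta .
\]
Now $X(t)$ is a function of $Q(t)$, and $H(Q'(0))\le H(Q(0))+K\log\kappa$. The chain rule over blocks of $j$ steps gives
\[
H_X(m)\le H(Q(0))+K\log\kappa+(m+j)(\Lambda(A)+2\eta).
\]
Since $j$ and $\kappa$ do not depend on $\epsilon$ or $m$, and $\eta$ is arbitrary, this gives ``$\le$'' in Eq.~(\ref{block}). \hfill$\square$

\section{Applications}

\subsection{The MIR of two coupled maps}

The first example of Ref.~\cite{baptista}, in its piecewise-linear form, is the map of $[0,1)^2$ given by
\begin{equation}
x_1'=2x_1+\sigma(x_2-x_1),\qquad x_2'=2x_2+\sigma(x_1-x_2)\pmod1 .
\end{equation}
It is discontinuous and symmetric, so we treat it directly. For $0<\sigma<1/2$ it is expanding, with $\lambda_1=\log2$ and $\lambda_2=\log(2-2\sigma)>0$. Every expanding piecewise-linear map has an absolutely continuous invariant measure \cite{tsujii}; let $\mu$ be one. We use error-free readings on the grid anchored at $0$, with $\epsilon\le\sigma/9$.

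Take two orbits with the same record of $x_1$ for $t\ge0$. Let $\alpha(t)$ and $\beta(t)$ be the differences of their first and second coordinates, so that $|\alpha|<\epsilon$ and $|\beta|<1$. The number
\[
\alpha(t+1)-(2-\sigma)\alpha(t)-\sigma\beta(t)
\]
is an integer of modulus less than $3\epsilon+\sigma<1$, so it is zero. It follows that $|\beta(t)|<3\epsilon/\sigma\le1/3$ for all $t$. Then the integer
\[
\beta(t+1)-(2-\sigma)\beta(t)-\sigma\alpha(t)
\]
has modulus less than $1$, and it is zero too. So $(\alpha,\beta)$ evolves under a matrix with both eigenvalues greater than one. Being bounded, it vanishes.

Thus $X$ alone is a generator, and by symmetry so is $Y$. Hence $h(X)=h(Y)=h(X,Y)=H_{KS}$. By Rokhlin's formula \cite{viana}, $H_{KS}$ is the logarithm of the constant Jacobian. We obtain
\begin{equation}
MIR_\epsilon=\lambda_1+\lambda_2=\log(4-4\sigma),\qquad 9\epsilon\le\sigma<1/2,
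\end{equation}
in agreement with Eq.~(\ref{main}).

This exceeds $\lambda_1-\lambda_2$ throughout the range. It also exceeds $I_S(1)/T$, which is at most $\lambda_1$ because $I_S(1)\le\log(1/\epsilon)$. At the resolution $\epsilon=1/500$ used in Ref.~\cite{baptista} and with $\sigma=0.1$, the rate is $\log_2 3.6\approx1.85$ bits per iteration, while $\lambda_1-\lambda_2\approx0.15$ bits per iteration. The derivation of Eq.~(\ref{old}) keeps one reading in every $T$, whereas it is consecutive readings that reveal the unobserved variable.

\subsection{The MIR of networks of expanding maps}

Take any graph, $f_v(x)=2x_v$, and $g$ small. Every $F_U$ is then a smooth expanding map. The network has an ergodic invariant measure with a continuous positive density, and this measure obeys Pesin's formula \cite{viana}. All our hypotheses hold. For almost every small $g$ and all sufficiently small $\epsilon$, depending on $g$,
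\begin{equation}
MIR_\epsilon=\int\log|\det DF_{A\cap B}|\,d\mu=|A\cap B|\log2+O(\|g\|).
\end{equation}
In bits, the rate counts the common ancestors. On a ring of $K$ maps it is close to $K$ bits for any pair of nodes, although $\lambda_1$ is close to one bit. For two distinct variables $I_S(1)$ stays bounded as $\epsilon\to0$, so $I_S(1)/T\to0$.

The exceptional set of couplings cannot be dispensed with. On the complete graph with $K\ge3$, let $F_v=2x_v+w$, where $w=\sum_ux_u$, and let $\mu$ be Lebesgue measure. Then $w\mapsto(K+2)w$. The exact record of $x_1$ generates the subsystem $(x_1,w)$, whose entropy is $\log2+\log(K+2)$. The records of $x_1$ and $x_2$ together generate $(x_1,x_2,w)$, whose entropy is $2\log2+\log(K+2)$. So $MIR=\log(K+2)$, which is less than $\Lambda(V)$ by $(K-1)\log2$.

\section{Supplementary Information}

\subsection{Information contained in short words}

\begin{lemma}\label{l3}
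Under the hypotheses of Theorem~\ref{t3}, and uniformly in the shift of the grid,
\[
H\big(Q(0)\,|\,X(0),\dots,X(d-1)\big)=o(\log(1/\epsilon)).
\]
\end{lemma}

\begin{proof}
By subadditivity it suffices to treat one observed variable $s$, with $A=\an(s)$ and $n=|A|$. Let $\Pi$ be the set of $v\in A$ for which $\mu_{\an(v)}$ is carried by a periodic orbit, and let $R=A\setminus\Pi$. The set $\Pi$ is closed, and $x_\Pi$ takes finitely many values. By ergodicity, almost every orbit never repeats a state of $\an(v)$, for any $v\in R$. Also, $DF_A$ is invertible along almost every orbit. Fix an orbit with both properties.

We claim that $\Phi(x)=(x_s(0),\dots,x_s(d-1))$, as a function of $x_R$ with $x_\Pi$ held fixed, has an injective derivative at $x(0)$. Suppose not. Then there are non-zero tangent vectors $\xi(t)=DF_A^t\,\xi(0)$, supported in $R$, with $\xi_s(t)=0$ for $0\le t<d$.

Apply Lemma~\ref{l2} with $y=x$ and $L=d=(2K+1)^2$. There are at most $2K$ exceptional times, so some $2n+1$ consecutive times contain none. Renumber them $0,\dots,2n$. Each $v\in R$ takes distinct values at these times, since a repeated value would repeat a state of $\an(v)$. Let $Z=\{x(0),\dots,x(2n)\}$, and let $E_t$ be the support of $\xi(t)$.

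We now count. As unknowns take the distinct values of each $x_v(t)$ and the non-zero components of $\xi(t)$, for $0\le t\le2n+1$. Their number is
\[
q\le\sum_{v\in A}|Z_v|+\sum_{t=0}^{2n}|E_t|+2n .
\]
As equations take, for each $v\in A$ and each value in $Z_v$, one relation $x_v(t+1)=F_v(x(t))$ at a time when that value occurs. Take also the relation $\xi_v(t+1)=DF_v(x(t))\xi(t)$ for each $t\le2n$ and each $v\in A$ that receives an edge from $E_t$. These $v$ include all of $E_t$, because of the loops. They include at least one more variable, because a path leads from $E_t$ to $s\notin E_t$. The number of equations is therefore
\[
r\ge\sum_{v\in A}|Z_v|+\sum_{t=0}^{2n}|E_t|+2n+1>q .
\]

The equations are affine in $g$, and $C^1$ in the unknowns because $f$ is $C^2$. They are independent by interpolation. For $v\in\Pi$ there are only equations of the first kind, at distinct values of $x_v$. For $v\in R$ the points $(x_v(t),x_u(t))$ are distinct, so the values and gradients of $g_{vu}$ there are free. Each equation of the second kind contains a term $\xi_u(t)\,\partial_2g_{vu}$ with $\xi_u(t)\ne0$. Only countably many systems of this form exist, and they do not depend on $\mu$. By the counting fact, almost every $g$ solves none of them. This proves the claim.

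Thus almost every point has a neighbourhood, within its slice $\{x_\Pi\}\times\TT^R$, on which $\Phi$ is bi-Lipschitz. Given $\eta>0$, finitely many such neighbourhoods cover a set of measure at least $1-\eta$. Once the neighbourhood is specified, the word $X(0),\dots,X(d-1)$ leaves a number of possibilities for $Q(0)$ that is bounded independently of $\epsilon$. On the remaining set there are at most $\epsilon^{-K}$ possibilities. The conditional entropy is hence at most $C_\eta+\eta K\log(1/\epsilon)$, and $\eta$ is arbitrary.
\end{proof}

\section{Conclusions}

For almost every coupling, and for measures that obey Pesin's formula, two nodes of a network of maps share information at a rate equal to the sum of the positive Lyapunov exponents of their common ancestors. The same sum bounds the rate from above for every coupling and at every resolution. For other invariant measures the error in this formula is at most the defect $\Delta$ in Ruelle's inequality.

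At fine resolution the MIR therefore detects common ancestry, and it does not distinguish direct from indirect links. The one-letter ratio $I_S(1)/T$ may well be useful for inferring links, but it is a different quantity.

The upper bound also applies to sampled flows, since the time-one map has the same ancestor sets. We have not proved the equality for generic vector fields. Nor have we treated noise that enters the dynamics, or estimated in general how fine the resolution must be.

\end{document}
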